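\documentclass[pra,aps,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Chaos of a trapped Bose-Einstein condensate in an arbitrarily weak density-dependent gauge field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the variational equations for the dipole and breathing oscillations of a harmonically trapped Bose-Einstein condensate in a density-dependent gauge field. Earlier numerical work found chaos only in two dimensions and at strong field, and attributed it to a Hall effect. We prove that neither a second dimension nor a strong field is needed. In the quasi-one-dimensional case, for every nonzero gauge field and every interaction strength, all energy surfaces above a threshold have positive topological entropy. The threshold is bounded by an explicit function of the parameters, up to one absolute constant. In the quasi-two-dimensional case, for every nonzero gauge field and every interaction strength, all sufficiently high energy surfaces have positive entropy when the trap anisotropy lies in an open set of full measure. The proofs use no numerical integration.
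\end{abstract}
\maketitle

\section{Introduction}

Light can make neutral atoms move as if they were charged \cite{dalibard}. If the resulting vector potential depends on the atomic density \cite{edmonds13}, the gas acts back on the field that guides it. Such fields have been realized in several experiments \cite{clark,yao,frolian}, and their influence on solitons, vortices and quasiparticles continues to be explored \cite{dingwall,boral,meena}.

For a Bose-Einstein condensate (BEC) in a harmonic trap, a basic consequence is that the center of mass couples to the width. Edmonds, Valiente and \"Ohberg derived variational equations for this coupling in one dimension \cite{edmonds15}. They noted that a dipole oscillation makes the effective interaction change sign periodically. They also saw irregular motion in simulations of the wave equation, as did Saleh and \"Ohberg \cite{saleh}. Chen and Zhu \cite{chen} then examined the variational equations through Poincar\'e sections and power spectra. They found chaos in a quasi-two-dimensional (quasi-2D) BEC at strong gauge field. They found only regular motion at weak field, and also in a quasi-one-dimensional (quasi-1D) BEC at both weak and strong field. They explained the difference between dimensions by the Hall effect. To our knowledge, chaos has not been proved for these equations in any regime. Is the Hall effect necessary? Is there a critical field strength?

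In this paper we answer both questions in the negative. The quasi-1D equations are chaotic at all high energies as soon as the gauge field is nonzero. This condition is sharp, since they are integrable at zero field. The quasi-2D equations are also chaotic at all high energies for every nonzero field, in almost every trap. The quasi-1D proof uses Levi-Civita regularization, as in work on the forced Kepler problem \cite{boz}, together with the stretching of paths \cite{kennedy,papini} and a coding by lengths of excursions in the spirit of Moser \cite{moser}. The quasi-2D proof leads to a relative of the H\'enon-Devaney map \cite{devaney}. It controls a slow variable by the choice of symbols, an idea familiar from Arnold diffusion \cite{moeckel}.

In Sec.~\ref{model} we bring the equations to a convenient form. In Sec.~\ref{chaos} we state the two theorems and prove them, beginning with the quasi-1D case. Section~\ref{concl} gives a summary.

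\section{Variational equations of motion}\label{model}

The Gaussian ansatz \cite{perez} describes the BEC by its center $x_0$ and its widths $R_x,R_y$. The center $y_0$ decouples and is set to zero. We choose the time unit so that the trap frequencies are $\lambda_x=1$ and $\lambda_y=\omega$. With $u=1/(R_xR_y)$, the equations of Ref.~\cite{chen} are
\begin{equation}
\ddot x_0+x_0=-\frac{a}{\sqrt2}\dot u,\qquad
\ddot R_i+\lambda_i^2R_i=\frac1{R_i^3}+\left[\gamma-\sqrt2\,a\dot x_0+(k-1)a^2u\right]\frac{u}{R_i},\label{orig}
\end{equation}
where $i=x,y$ and
\[
a=\frac{P_x}{2\pi^{3/2}R_z},\qquad \gamma=\frac{G}{2\sqrt{2\pi^3}R_z},\qquad k=\frac{8}{3\sqrt3}.
\]
Here $P_x$ is the strength of the gauge field, $G$ is the interaction strength, and $R_z$ is the frozen axial width. In the quasi-1D case $R_y$ is frozen too. We then omit its equation and its constant energy, and absorb $1/R_y$ into $a$ and $\gamma$, so that $u=1/R_x$. The equations of Ref.~\cite{edmonds15} have this quasi-1D form with $k=1$.

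Let $P_x\ne0$. Reflecting $x_0$ if necessary, we take $a>0$. Put $s_0=\gamma/a$ and $s=s_0-\sqrt2\,\dot x_0-au$. Then $\dot s=\sqrt2\,x_0$, and Eq.~(\ref{orig}) becomes
\begin{equation}
\ddot s+s=s_0-au,\qquad
\ddot R_i+\lambda_i^2R_i=\frac1{R_i^3}+(as+ka^2u)\frac u{R_i}.\label{eom}
\end{equation}
Thus the gauge field turns the interaction strength into a dynamical variable $as$. Twice the energy per atom is
\begin{equation}
\mathcal H=\frac12\left[\dot s^2+(s-s_0)^2\right]+\frac12\sum_i\left(\dot R_i^2+\lambda_i^2R_i^2+R_i^{-2}\right)+asu+\frac k2a^2u^2.\label{energy}
\end{equation}
It is conserved, and completing the square in $s$ shows that its level sets are compact.

\section{Chaotic dynamics}\label{chaos}

We call an energy surface chaotic if the flow on it has positive topological entropy.

\begin{theorem}\label{t1}
There is an absolute constant $C_*$ such that, for all $a\ne0$, all real $\gamma$ and all $k\ge1$, every quasi-1D energy surface with
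\begin{equation}
\mathcal H\ge C_*\,\frac{(1+ka^2)^{3/2}+\gamma^2}{a^2}\label{thr}
\end{equation}
is chaotic.
\end{theorem}

\begin{theorem}\label{t2}
There is an absolute constant $c_0>0$ with the following property. Let $a\neq0$, and suppose that there are positive integers $m,n$ with
\begin{equation}
0<m-\frac n\omega<c_0\min\left\{a^2,\frac1{n\ln 2n}\right\}.\label{dio}
\end{equation}
Then, for every real $\gamma$, all sufficiently high quasi-2D energy surfaces are chaotic. For each $a\neq0$, the anisotropies $\omega>0$ satisfying (\ref{dio}) form an open set of full Lebesgue measure.
\end{theorem}

Below, $c$ and $C$ denote positive absolute constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. Both proofs end with the following standard criterion.

\begin{lemma}\label{ent}
Let $\Sigma$ be a transversal section in an energy surface. Let $K_i\subset\Sigma$ be finitely many disjoint compact sets, and let $F_i:K_i\to\Sigma$ be obtained by following the flow for a continuous time with values in $(0,t_*]$. If for every $N$ at least $2^N$ words of length $N$ occur as itineraries under these maps, then the surface is chaotic.
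\end{lemma}

\begin{proof}
Suppose two such orbits stay $\varepsilon$-close during $[0,Nt_*]$, with $\varepsilon$ small. If their return times and return points differ by $O(\varepsilon)$ at one step, the points lie in the same $K_i$. By uniform continuity the next return times are close. In a flow box around $\Sigma$, the closeness of the orbits then restores the same $O(\varepsilon)$ bound. So the two itineraries agree. Different itineraries therefore give $\varepsilon$-separated orbits, and the entropy is at least $(\ln2)/t_*$.
\end{proof}

\subsection{Quasi-1D case: the high-energy limit}

We look at motions in which the dipole mode carries most of the energy. Put $\mathcal H=A^2/2$, $s=A\sigma$ and $R_x=(aA)^{1/3}r$. Then
\begin{equation}
\ddot r+r=\frac\sigma{r^2}+\frac{\epsilon_1}{r^3},\qquad \ddot\sigma+\sigma=\epsilon_0-\frac{\epsilon_2}r,
\end{equation}
with $\epsilon_0=\gamma/(aA)$, $\epsilon_1=(1+ka^2)(aA)^{-4/3}$ and $\epsilon_2=a^2(aA)^{-4/3}$. Under (\ref{thr}), all three are as small as we wish when $C_*$ is large.

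Let $j=r\dot r$, $\varpi=\dot\sigma$ and $h=\frac12(\dot r^2+r^2)+\sigma/r+\epsilon_1/(2r^2)$. Let a prime denote $d/d\tau$, where $dt=r\,d\tau$. The equations become polynomial:
\begin{equation}
r'=j,\quad j'=2hr-2r^3-\sigma,\quad h'=\varpi,\quad \sigma'=r\varpi,\quad \varpi'=r(\epsilon_0-\sigma)-\epsilon_2.\label{reg}
\end{equation}
They are subject to the invariant constraints
\begin{equation}
j^2=2hr^2-r^4-2\sigma r-\epsilon_1,\qquad \varpi^2+(\sigma-\epsilon_0)^2+2\epsilon_2h=1.\label{con}
\end{equation}
Hence the limit $\epsilon_i\to0$ is regular on bounded intervals of $\tau$. In this limit $\sigma=\sin t$ and
\begin{equation}
\ddot r+r=\frac{\sin t}{r^2},\qquad \dot h=\frac{\cos t}r,\qquad \frac{dj}{dt}=2h-2r^2-\frac{\sin t}r .\label{lim}
\end{equation}
The force is repulsive on $(0,\pi)$ and attractive on $(\pi,2\pi)$. The equation is symmetric under reflection about the midpoint of either interval.

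We call a zero of $r$ a collision, and continue solutions through it by Eq.~(\ref{reg}). The Levi-Civita variable $z=\pm\sqrt r$, whose sign changes at each collision, satisfies
\begin{equation}
z''=\tfrac14(2h-3r^2)z,\qquad 4z'^2=2hr-r^3-2\sin t.\label{lc}
\end{equation}
The first equation is linear in $z$, so $(z,z')$ never vanishes. Collisions are therefore isolated and occur only when $\sin t<0$. In particular, $t$ increases strictly with $\tau$.

\begin{lemma}\label{basic}
Solutions of Eq.~(\ref{lim}) have the following properties.

(a) A solution with $r>0$ at some time in $[0,\pi]$ exists and has $r>0$ on all of $[0,\pi]$.

(b) Every compact interval $J\subset(\pi,2\pi)$ is crossed in finite $\tau$. On $J$, the quantity $1+|h|+r^2$ varies by a factor bounded in terms of $J$ alone.

(c) If $\dot r(\pi)=0$ and $r(\pi)\to0$, then $h(3\pi/2)\to-\infty$.

(d) If $\dot r(t_1)=0$ and $r(t_1)\ge2$, then $r(t)\ge r(t_1)/2$ for $|t-t_1|\le\pi/4$.
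\end{lemma}

\begin{proof}
(a) Inside the interval, $h\ge\sin t/r>0$ and $|\dot h|\le h|\cot t|$. The function $h$ is largest at $\pi/2$, so it is bounded. Thus $\dot r$ is bounded and $\int|\cos t|\,dt/r<\infty$. This excludes $r\to0$ at the endpoints.

(b) The function $\tilde h=h+j\cot t$ has derivative $2(h-r^2)\cot t-j/\sin^2t$, and $r^2$ has derivative $2j$. Since $j^2\le2|h|r^2+2r$, the quantities $1+|\tilde h|+r^2$ and $1+|h|+r^2$ are comparable on $J$. Gronwall's inequality gives the bound. The last equation in (\ref{lim}) then bounds $\int_Jdt/r$.

(c) Let $\rho=r(\pi)\le1$, and measure $t$ from $\pi$. Since $h$ decreases up to the midpoint, $\dot r^2\le\rho^2+2t/r$, and so $r\le2(\rho+t)$. The decrease of $h$ is therefore at least $\int_0^{\pi/2}\cos t\,dt/[2(\rho+t)]$, which diverges as $\rho\to0$.

(d) While $r(t_1)/2\le r\le r(t_1)$, we have $-\frac32r(t_1)\le\ddot r\le0$. Integrate twice.
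\end{proof}

\subsection{Quasi-1D case: large breathing oscillations}

We next show that a large breathing oscillation slips slowly in phase against the drive, always in the same direction. After a shift or a reflection of time, each quarter period of Eq.~(\ref{lim}) takes the form
\[
\ddot r+r=e\,\frac{\sin t}{r^2},\qquad 0\le t\le\frac\pi2,\qquad e=\pm1,
\]
with $\dot h=e\cos t/r$. We denote the data at its ends by
\[
\rho=r(0),\quad p=\dot r(0),\quad w=\sqrt{\rho^2+p^2},\qquad v=r(\tfrac\pi2),\quad q=\dot r(\tfrac\pi2),\quad \alpha=\frac{\pi}{2v^2}-eq,
\]
and we write $\delta(v)=v^{-5}\ln v$. Define
\[
y=\frac r{\sin t},\qquad W=\dot r\sin t-r\cos t,\qquad Q=\frac{W^2}2+\frac{e\sin^3t}{r}=h\sin^2t-j\sin t\cos t+\frac{r^2}2\cos2t .
\]
Then $W(0)=-\rho$, $W(\pi/2)=q$, and $Q$ is continuous through collisions. Differentiation gives
\begin{equation}
\dot y=\frac W{\sin^2t},\qquad \dot W=\frac e{y^2},\qquad \dot Q=\frac{2e\sin^2t\cos t}r,\qquad \frac d{dt}\frac Q{\sin^2t}=-\frac{W^2\cos t}{\sin^3t}.\label{id}
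\end{equation}
For $e=1$, variation of constants also gives
\begin{equation}
r\ge\rho\cos t+p\sin t,\qquad\text{and so}\quad v\ge p.\label{low}
\end{equation}

\begin{lemma}\label{rep}
Let $e=1$, $p\ge0$ and $v$ be large. Assume $\rho\le1$, which is automatic if $|q|\le1/2$. Then
\begin{equation}
-Cv^{-5}\le\alpha-\rho\le C\rho v^{-3}\ln(v/\rho).\label{R}
\end{equation}
If $\rho\ge v^{-6}$, then $p$ and $w$ equal $v+o(1)$. If $v^{-6}\le\rho\le10v^{-2}$, then $v-w\asymp v^{-2}\ln v$.
\end{lemma}

\begin{proof}
Since $Q$ increases, $\rho^2\le q^2+2/v$. This proves the remark about $q$. By (\ref{id}),
\[
\alpha-\rho=\int_0^{\pi/2}(v^{-2}-y^{-2})\,dt .
\]
From $W\ge-\rho$ we get $y\le v+\rho\cot t$. The integrand is thus at most $v^{-2}\min\{1,2\rho/(vt)\}$, which gives the upper bound in (\ref{R}).

On $[0,\rho]$, Eq.~(\ref{low}) gives $1/y\le C$ and $|W|\le C\rho$. So $Q/\sin^2t\le C$ at $t=\rho$. This quantity decreases and is at least $1/y$, so $1/y\le C$ on the whole quarter. Hence $W\le Ct$ and $y\ge v-C\ln(2/t)$. In particular, $y\ge v/2$ for $t\ge v^{-7}$. For $t\ge v^{-5}$ this improves the previous bounds to $W\le Ct/v^2$ and $y\ge v-Cv^{-2}\ln(2/t)$. The interval $t\le v^{-5}$ contributes $O(v^{-5})$ to the integral, and the lower bound in (\ref{R}) follows.

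Finally,
\[
\frac{v^2+q^2-w^2}2+\frac1v=\int_0^{\pi/2}\frac{\cos t}r\,dt .
\]
Since $r\le v\sin t+\rho$, the integral is at least $v^{-1}\ln v$. Splitting it at $t=v^{-7}$ shows that it is at most $v^{-7}/\rho+Cv^{-1}\ln v$. By (\ref{R}), $|q|\le\rho+Cv^{-2}$. The remaining claims follow.
\end{proof}

\begin{lemma}\label{att}
Let $e=-1$, let $w$ be large, and let $\rho\ge w^{-6}$. Then
\begin{equation}
0\le w^2/2-h(\pi/2)\le Cw^{-1}\ln w.\label{A1}
\end{equation}
If also $p<0$ and $\rho\le10w^{-2}$, then
\begin{equation}
-Cv^{-2}\le w-v\le Cv^{-2}\ln v,\qquad -Cv^{-5}\le\rho-\alpha\le C\delta(v).\label{A2}
\end{equation}
\end{lemma}

\begin{proof}
The function $h$ decreases from $w^2/2$. Consider the time during which $h\ge w^2/4$. In the zone $r\le w/2$ we have $\dot r^2\ge w^2/4+2\sin t/r$. By Lemma~\ref{basic}(d), the orbit makes a bounded number of monotone passages through this zone. Since $\dot r^2\le w^2+2/r$, it cannot reach $r=w^{-6}/2$ before $t=w^{-9}/6$. So $\sin t\ge w^{-10}$ whenever $r\le w^{-12}$. Each passage contributes to $\int dt/r$ at most
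\[
\int_0^{w^{-12}}\frac{dr}{\sqrt{2rw^{-10}}}+\int_{w^{-12}}^{w}\frac{2\,dr}{wr}\le\frac{C\ln w}w .
\]
The time outside the zone contributes at most $\pi/w$. Thus $h$ never falls to $w^2/4$, and (\ref{A1}) holds.

Under the further assumptions the orbit first falls to a collision, and then returns to $r=\rho$ at a time $t_1$. Its speed is at least $(1-o(1))w$ on this stretch, and at most $(1+o(1))w$ where $r\ge\rho/w$. Hence
\[
t_1=(2+o(1))\rho/w,\qquad W(t_1)=(1+o(1))\rho,\qquad y(t_1)=(\tfrac12+o(1))w .
\]
Integrating $\dot Q$ gives
\[
W(t_1)^2-\rho^2=\frac{2\sin^3t_1}\rho-4\int_0^{t_1}\frac{\sin^2t\cos t}r\,dt .
\]
With (\ref{A1}) this yields $-Cw^{-5}\le\rho-W(t_1)\le C\delta(w)$.

For $t\ge t_1$, as long as $y\ge w/3$, we have $-9t/w^2\le W\le2\rho$. Then $y$ can decrease by at most $Cw^{-2}\ln w$, so these bounds persist up to $\pi/2$. In particular $q=O(w^{-2})$. Inserting $h(\pi/2)=(v^2+q^2)/2-1/v$ in (\ref{A1}) gives the first part of (\ref{A2}).

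Integrating $\dot y$ backward gives $v-2\rho\cot t\le y\le v+Cv^{-2}\ln(2/t)$. Together with $y\ge w/3$ and $t_1\le Cv^{-3}$, this implies
\[
-Cv^{-5}\le\int_{t_1}^{\pi/2}y^{-2}dt-\frac\pi{2v^2}\le C\delta(v).
\]
The sum of this difference and $\rho-W(t_1)$ is $\rho-\alpha$.
\end{proof}

\begin{lemma}\label{conv}
There is a constant $C_1$ such that, for either sign $e$, the following holds. If $v$ is large and $C_1v^{-5}\le\alpha\le5v^{-2}$, then the solution with these data at $\pi/2$ extends back to $t=0$, with $|ep-v|\le1$ and $2v^{-5}\le\rho\le6v^{-2}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{rep} or \ref{att} on the stated rectangle of initial data $(\rho,p)$. The final data $(\tilde v,\tilde\alpha)$ are continuous on it, and $\tilde v=ep+o(1)$. On the side $\rho=2v^{-5}$ we have $\tilde\alpha<C_1v^{-5}$ for a suitable $C_1$. On the side $\rho=6v^{-2}$ we have $\tilde\alpha>5v^{-2}$. Each component of $(\tilde v-v,\tilde\alpha-\alpha)$ thus has opposite signs on its own pair of opposite sides. By the Poincar\'e-Miranda theorem they have a common zero.
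\end{proof}

We now join four quarters. By a \emph{state} we mean the data $(v,q)=(r,\dot r)$ of Eq.~(\ref{lim}) at $t=\pi/2$ modulo $2\pi$. Put
\[
\alpha=\frac\pi{2v^2}-q,\qquad\beta=\frac\pi{2v^2}+q .
\]
Thus $\beta$ plays the role of $\alpha$ for the reflected quarter $[\pi/2,\pi]$. Call a state \emph{regular} if $\dot r(\pi)\le0$ and $r(\pi)\ge v^{-5}$. By Eq.~(\ref{R}) we can fix $C_0$ so that, in Lemma~\ref{rep},
\begin{equation}
\rho\le v^{-5}\quad\Longrightarrow\quad|\alpha|\le\tfrac12C_0v^{-5}.\label{C0}
\end{equation}

\begin{lemma}\label{drift}
Let $v$ be large, $\alpha\ge-C_0v^{-5}$ and $\beta\ge-v^{-2}$.

(a) If $\beta\ge C_1v^{-5}$, the state is regular.

(b) If $\dot r(\pi)\le0$, then $\beta\ge-Cv^{-5}$.

(c) If the state is regular, then $\dot r(\pi)<0$ and $h(3\pi/2)>2$. The next state $(v_+,\alpha_+,\beta_+)$ exists, depends continuously on the given one in a neighborhood, and satisfies
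\begin{equation}
\alpha_+-\alpha\asymp\delta(v),\qquad\beta-\beta_+\asymp\delta(v).\label{slip}
\end{equation}
\end{lemma}

\begin{proof}
Parts (a) and (b) are Lemmas~\ref{conv} and \ref{rep} for the reflected quarter. For a regular state, Lemma~\ref{rep} gives $\dot r(\pi)=-v+o(1)$ and $r(\pi)\le5v^{-2}$. So Lemma~\ref{att} applies on $[\pi,3\pi/2]$, and $h(3\pi/2)>2$.

Let $\bar v=r(3\pi/2)$, $\bar\alpha=\pi/(2\bar v^2)+\dot r(3\pi/2)$ and $\bar\beta=\pi/\bar v^2-\bar\alpha$. Adding the estimates on the two sides of $t=\pi$ gives
\[
v-\bar v\asymp v^{-2}\ln v,\qquad -Cv^{-5}\le\beta-\bar\alpha\le C\delta(v).
\]
Since $v^{-5}=o(\delta)$, it follows that
\[
\bar\beta-\alpha=\pi(\bar v^{-2}-v^{-2})+\beta-\bar\alpha\asymp\delta(v).
\]
Hence $C_1\bar v^{-5}\le\bar\beta\le5\bar v^{-2}$, and Lemma~\ref{conv} carries the orbit to $t=2\pi$. The same addition at $t=2\pi$ gives $-Cv^{-5}\le\alpha_+-\bar\beta\le C\delta(v)$ and $\bar\alpha-\beta_+\asymp\delta(v)$. Combining these relations proves (\ref{slip}). Continuity follows from Eq.~(\ref{reg}).
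\end{proof}

Start from a state with $v_0$ large and $|\alpha_0|\le C_0v_0^{-5}$. Suppose the states numbered $0,\dots,n-1$ are regular. By Lemma~\ref{drift} and induction, state $n$ again satisfies the hypotheses of that lemma, with
\[
\alpha_n-\alpha_0\asymp\beta_0-\beta_n,\qquad -C\delta(v_n)\le\beta_n\le\beta_0 .
\]
Since $\alpha_n+\beta_n=\pi/v_n^2$, these relations give $v_n\asymp v_0$. So $\beta$ decreases from about $\pi/v_0^2$ in steps of order $\delta(v_0)$. By parts (a) and (b), the number $N$ of initial regular states satisfies
\begin{equation}
N\asymp v_0^3/\ln v_0.\label{count}
\end{equation}

\subsection{Quasi-1D case: capture and release}

At the end of the slip, the condensate can be narrow just as the force turns attractive. It is then captured into small rapid oscillations, and released when the force turns repulsive again. This is what stretches paths in phase space.

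Consider the rectangle of states
\[
K=\{V\le v\le\Lambda V,\ |\alpha|\le C_0v^{-5}\}.
\]
A \emph{crossing path} is a path in $K$ joining the side $v=\Lambda V$ to the side $v=V$. By (\ref{count}) we can fix $\Lambda$ so that, for all large $V$, two integers $n$ lie strictly above all values of $N$ on the side $v=V$ and strictly below all its values on the side $v=\Lambda V$.

\begin{lemma}\label{stretch}
Let $V$ be large. For these two integers $n$ there are disjoint compact sets $K_n\subset K$ with the following properties. The map taking state $0$ to state $n+1$ is defined and continuous on $K_n$, with values in
\[
\{V/2\le v\le2\Lambda V,\ |\alpha|\le\tfrac12C_0v^{-5}\}.
\]
Every crossing path has a subpath in $K_n$ whose image joins $v=V/2$ to $v=2\Lambda V$.
\end{lemma}

\begin{proof}
We measure time so that state $n$ occurs at $t=\pi/2$, and write $\bar h=h(3\pi/2)$. This is the minimum of $h$ over the attractive interval.

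\emph{Counting collisions.} If $\bar h\ge2$, every turning point in $(\pi,2\pi)$ has $r\ge2$. By Lemma~\ref{basic}(d) there are then at most two collisions in this interval.

Now let $\bar h$ be very negative. Since $r^3\le2$ whenever $h\le0$, Lemma~\ref{basic}(b) gives $h\le-c|\bar h|$ on $[5\pi/4,3\pi/2]$. There $r\le C/|\bar h|$ and $\ddot r\le-c\bar h^2$, so an interval free of collisions has length at most $C|\bar h|^{-3/2}$. We fix $h_-<0$, independently of $V$, so that $\bar h=h_-$ forces at least four collisions in $(\pi,3\pi/2)$.

\emph{Capture.} Follow a crossing path from the side $v=\Lambda V$, where states $0,\dots,n$ are regular. Take the maximal initial subpath on which states $0,\dots,n-1$ are regular. It is closed, and it ends before the other side is reached.

Since regular states have $\dot r(\pi)<0$, at this endpoint some state $i<n$ has equality in the condition $r(\pi)\ge v^{-5}$. By (\ref{C0}) and (\ref{slip}), $\beta_{i+1}\le-c\delta(v_{i+1})$. By Lemma~\ref{drift}(b), state $i+1$ has $\dot r(\pi)>0$. It is therefore not regular, and $i+1=n$.

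Thus $\dot r(\pi)$ for state $n$ changes sign along the subpath. At a zero the state is not regular, so $r(\pi)<v_n^{-5}\le CV^{-5}$. For large $V$, Lemma~\ref{basic}(c) gives $\bar h<h_-$ there. At the start of the subpath $\bar h>2$. We keep a smaller subpath on which $\bar h$ runs from $2$ to $h_-$ and stays between these values.

\emph{Release.} Stop each orbit at the first time after $3\pi/2$ at which either $t=2\pi$ or $h=H$, where $H=(2\Lambda V)^2$. Before the stop, $r$ is bounded by Eq.~(\ref{con}), $t$ increases strictly, and $h'=\cos t$ is positive and increasing. So the stop occurs at a finite value of $\tau$, which depends continuously on the orbit.

Write $(z,z')$ as a positive multiple of $(\sin\phi,\cos\phi)$, with $0<\phi<\pi$ at $t=\pi$. The angle $\phi$ passes a multiple of $\pi$ exactly at each collision, and always upward. Its value $\Phi$ at the stop is continuous along the subpath. It is below $3\pi$ at one end and at least $4\pi$ at the other. We keep a subpath on which $\Phi$ runs from $7\pi/2$ to $3\pi$ and stays between them. On it, $j\ge0$ at the stop.

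Where $\Phi=7\pi/2$, the stop is a turning point. Lemma~\ref{basic}(b) bounds $r$ on $[3\pi/2,7\pi/4]$, and Lemma~\ref{basic}(d) then gives $r\le C$ at the stop. So $h\le C<H$, and the stop is at $t=2\pi$. The reflection of Lemma~\ref{basic}(c) gives $r(2\pi)\ge c$. These data lie in a compact set independent of $V$, so $v_{n+1}<V/2$.

Where $\Phi=3\pi$, the stop is a collision. This cannot happen at $t=2\pi$, so $h=H$ there. We follow the subpath from its first end until the value of $h$ at the stop first equals $H$. On this last piece every stop is at $t=2\pi$, with $\dot r(2\pi)\ge0$.

Let $\rho=r(2\pi)$ and $w^2=2h(2\pi)$. At the final point $w^2=2H$. Since $\bar h\le2$, Eq.~(\ref{A1}) forces $\rho<w^{-6}$. Then Eq.~(\ref{low}) gives $v_{n+1}>2\Lambda V$. Hence $v_{n+1}$ runs through the whole required range.

\emph{Position of the image.} Consider any orbit with $h_-\le\bar h\le2$, $\dot r(2\pi)\ge0$ and $v_{n+1}\ge V/2$. If $\rho>1$, then Eq.~(\ref{A1}) bounds $w$. By compactness it also bounds $v_{n+1}$, which is impossible for large $V$. If $v_{n+1}^{-5}\le\rho\le1$, then Lemma~\ref{rep} gives $w=v_{n+1}+o(1)$, and Eq.~(\ref{A1}) contradicts $\bar h\le2$. So $\rho<v_{n+1}^{-5}$, and (\ref{C0}) gives the bound on $\alpha_{n+1}$.

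Finally, define $K_n$ by the following closed conditions: states $0,\dots,n-1$ are regular; $h_-\le\bar h\le2$; the stop is at $t=2\pi$ with $\dot r\ge0$; and $V/2\le v_{n+1}\le2\Lambda V$. On $K_n$ the first state that is not regular is state $n$, so the two sets are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Fix $V$. For small $\epsilon_i$, take the section $\varpi=0$ with $\sigma$ near $1$. By Eq.~(\ref{con}), $(v,\alpha)$ are coordinates on the compact part that we need. The section is transversal because $\varpi'$ is close to $-v$.

The limiting orbits from $K_n$ to state $n+1$ take a bounded time $\tau$. By continuous dependence in Eq.~(\ref{reg}), the exact flow defines continuous return maps on the sets $K_n$, uniformly close to those of Lemma~\ref{stretch}. The factors of two in that lemma leave room for this error. So every crossing path has a subpath in each $K_n$ whose exact image is again a crossing path.

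By induction, every finite word in the two symbols occurs as an itinerary, and Lemma~\ref{ent} applies. Equation~(\ref{lim}) contains no parameters, so the required smallness of the $\epsilon_i$ is absolute. This gives (\ref{thr}).
\end{proof}

\subsection{Quasi-2D case: reduction to a kicked oscillator}

We now put almost all the energy $\mathcal H=B^2/2$ into the transverse breathing mode. Write $X=R_x$, $Y=R_y$, and
\[
\zeta=s-s_0+i\dot s,\qquad \ell=\sqrt{1+ka^2/X^2},\qquad T=\pi/\omega .
\]
Define an amplitude $b>0$ and a phase $\psi$ by
\[
\dot Y+i(\omega Y-\ell/Y)=be^{i\psi}.
\]
We use the section $\psi=-\pi$ modulo $2\pi$, with coordinates $(X,\dot X,\zeta)$. On it $Y=\sqrt{\ell/\omega}$, so Eq.~(\ref{energy}) gives $b/B\to1$ in $C^1$ on compact sets as $B\to\infty$.

\begin{lemma}\label{kick}
As $B\to\infty$, the return map converges in $C^1$ on compact sets to the kick
\begin{equation}
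\dot X\mapsto\dot X+\frac{\kappa}{X^2\sqrt{1+X^2/(ka^2)}},\qquad\kappa=\pi\sqrt k\,a,\label{kk}
\end{equation}
followed by the flow of $\ddot X+X=X^{-3}$, $\dot\zeta=-i\zeta$ for the time $T$. Let $f_l$ be the value of $\mathrm{Im}\,\zeta/X$ at the $l$th return. Over a fixed number $L$ of returns, uniformly on compact sets,
\begin{equation}
\Delta|\zeta|^2=-\frac{8a\ln B}{B}\left[\sum_{l=0}^{L-1}f_l+\frac{f_L-f_0}4+o(1)\right].\label{dz}
\end{equation}
\end{lemma}

\begin{proof}
Put $\mu_\nu=Y^\nu/(\omega Y^2+\ell)$ for $\nu=0,1,2$. Equation~(\ref{eom}) gives
\[
\mu_2\frac d{dt}(be^{i\psi})=ibe^{i\psi}+\mu_0\frac{as}X-i\mu_1\dot\ell .
\]
Define $\chi$ by $\sinh\chi=b\sin\psi/(2\sqrt{\omega\ell})$. Then $Y=\sqrt{\ell/\omega}\,e^\chi$, and
\[
\mu_0=\frac1{\ell(1+e^{2\chi})},\qquad\mu_1=\frac1{\sqrt{b^2\sin^2\psi+4\omega\ell}},\qquad\mu_2=\frac1{\omega(1+e^{-2\chi})}.
\]
These functions and their derivatives in $X$ and $\ln b$ are bounded uniformly in $b$ and $\psi$. We can therefore use $\psi$ as time. Then $d\ln b/d\psi=O(1/B)$. Up to a common real factor $1+O(1/B)$, the other equations are
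\[
\frac{dX}{d\psi}=\mu_2\dot X,\qquad
\frac{d\dot X}{d\psi}=\mu_2(X^{-3}-X)+\mu_1\frac{as}{X^2}+\mu_0\frac{ka^2}{X^3},\qquad
\frac{d\zeta}{d\psi}=-i\mu_2\zeta-i\mu_1\frac aX .
\]
Both error bounds hold in $C^1$.

The triple $(\mu_0,\mu_1,\mu_2)$ tends to $(1/\ell,0,0)$ for $-\pi<\psi<0$, and to $(0,0,1/\omega)$ for $0<\psi<\pi$. The derivatives in $X$ and $\ln b$ converge as well. Dominated convergence and Gronwall's inequality, applied to the equations and to their linearization, prove the first claim.

Up to the same factor, $d|\zeta|^2/d\psi=-2a\mu_1\,\mathrm{Im}\,\zeta/X$. The measure $(B/\ln B)\,\mu_1d\psi$ concentrates at the multiples of $\pi$, with unit mass on each side of each. In the limit, $X$ and $\zeta$ do not change during the kick. One return therefore contributes $-2aB^{-1}\ln B\,[3f_l+f_{l+1}+o(1)]$. Summing gives (\ref{dz}).
\end{proof}

Dividing by a common factor preserves (\ref{dio}), so we take $m$ and $n$ coprime. Define
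\[
\theta=m\pi-nT>0,\qquad d=(\kappa\theta)^{1/3},\qquad X=d\,\eta,\qquad\dot X=\frac d\theta(\xi-\eta).
\]
Also put $g(\eta)=2\eta-\eta^{-2}$ and $\hat\eta=g(\eta)-\xi$.

\begin{lemma}\label{ren}
Fix a compact set of points $(\xi,\eta)$ on which $\eta>0$, $\hat\eta\ne0$ and $\hat\eta\ne\eta$. On it, the $n$th iterate of the limiting map of Lemma~\ref{kick} is $C^1$-close to
\begin{equation}
(\xi,\eta)\mapsto(\eta\,\mathrm{sgn}\,\hat\eta,\ |\hat\eta|).\label{hd}
\end{equation}
The error tends to zero with $c_0$, uniformly under (\ref{dio}). At the intermediate returns, $d\sum_{l=1}^{n-1}1/X_l=O(c_0)$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the distance to the nearest integer. For $0<l<n$ we have $|\sin lT|\ge2\|lm/n\|-\theta\ge\|lm/n\|$. The numbers $\varepsilon_l=\theta/|\sin lT|$ therefore satisfy
\[
\sum_{l=1}^{n-1}\varepsilon_l\le C\theta n\ln2n\le Cc_0 .
\]
Also $\theta$ and $\theta/\kappa^2$ are $O(c_0)$. Hence $\theta/d^2$ and $d^2/(ka^2)$ tend to zero with $c_0$.

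The equation $\ddot X+X=X^{-3}$ describes the radius $X=|\mathbf x|$ of a planar harmonic oscillator with unit angular momentum. The kicks are radial impulses. Between kicks,
\[
\mathbf x=d\,(\mathbf A\cos t+\theta^{-1}\mathbf V\sin t).
\]
Just after the first kick we can take $\mathbf A=(\eta,0)$. The second component of $\mathbf V$ is then $\theta/(d^2\eta)$. By (\ref{kk}), the first is $C^1$-close to $\xi-\eta+\eta^{-2}=\eta-\hat\eta\ne0$.

While $\mathbf A$ and $\mathbf V$ stay near these values, $X_l$ is of order $d/\varepsilon_l$. The impulse is $O(\kappa/X_l^2)$, and its derivative in $\mathbf x$ is $O(\kappa/X_l^3)$. So the $l$th kick changes $\mathbf A$ by $O(\varepsilon_l)$ and $\mathbf V$ by $O(\varepsilon_l^2)$, both in $C^1$. All the intermediate kicks together thus differ from the identity by $O(c_0)$. This also gives the bound on $\sum1/X_l$.

At $t=m\pi-\theta$, up to a common sign, $\mathbf x/d$ is $C^1$-close to $\mathbf A-\mathbf V$ and $\theta\dot{\mathbf x}/d$ is $C^1$-close to $\mathbf V$. Taking radial components gives (\ref{hd}).
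\end{proof}

\subsection{Quasi-2D case: symbolic dynamics and control of the dipole mode}

An orbit of (\ref{hd}) satisfies $g(\eta_i)=e_{i-1}\eta_{i-1}+e_i\eta_{i+1}$, where $e_i=\mathrm{sgn}\,\hat\eta_i$. We give each site $i$ a type by concatenating the two blocks
\[
\mathsf A=(0,0,0,0,0),\qquad\mathsf B=(1,2,3,2,1)
\]
in any order. We take $e_i=+1$ on bonds between types $2$ and $3$, and $e_i=-1$ on all other bonds. Each type has its own interval for $\eta$, as follows.
\[
\begin{array}{c|c|c|c}
\text{type}&\text{interval }I&\text{range of }e_{i-1}\eta_{i-1}+e_i\eta_{i+1}&g(I)\text{ contains}\\\hline
0&[0.62,0.64]&[-1.28,-1.20]&[-1.36,-1.17]\\
1&[0.60,0.61]&[-1.56,-1.51]&[-1.57,-1.47]\\
2&[0.91,0.92]&[0.62,0.65]&[0.613,0.658]\\
3&[1.23,1.25]&[1.82,1.84]&[1.80,1.86]
\end{array}
\]
In every row the third entry lies strictly inside the fourth, and $g'>3$ on every interval. The intervals of types $2$ and $3$ are disjoint. Hence $\hat\eta\ne0$ and $\hat\eta\ne\eta$ near each allowed transition, and Lemma~\ref{ren} applies there.

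Let $I_i$ be the interval at site $i$, and let $\varepsilon$ be a small absolute constant. A \emph{good curve} at site $i$ is a $C^1$ graph $(\xi(\eta),\zeta(\eta))$ over $I_i$ with
\[
\xi\in e_{i-1}I_{i-1},\qquad|d\xi/d\eta|\le1,\qquad|d\zeta/d\eta|\le\varepsilon .
\]
Along it $d\hat\eta/d\eta>2$. Apply the product of (\ref{hd}) with a rotation of $\zeta$. By the table, the image contains a good curve for each allowed next site. The new $\xi$ lies strictly inside its interval, and both bounds on the slopes are halved.

These conclusions have uniform margins. By Lemmas~\ref{kick} and \ref{ren}, the $n$th iterate of the exact return map therefore also produces a good curve for each allowed next site. This requires $c_0$ to be small, $B$ to be large and $|\zeta|\le2$. It remains to keep $\zeta$ bounded for all time, since the small changes (\ref{dz}) could accumulate.

\begin{proof}[Proof of Theorem~\ref{t2}]
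In the limit $B\to\infty$, $n$ returns multiply $\zeta$ by $(-1)^me^{i\theta}$. Let $\zeta$ be the value at the first site of a block. By Lemma~\ref{ren}, the $5n$ returns of that block contribute to $d\sum f_l$ the amount
\[
S\,\mathrm{Im}\,\zeta+O(c_0)|\zeta|,\qquad S=\sum_{i=0}^4\frac{(-1)^{mi}}{\eta_i}.
\]
For even $m$, the table gives $S\ge7.8$ on $\mathsf A$ and $S\le6.4$ on $\mathsf B$. For odd $m$, it gives $S\le1.72$ on $\mathsf A$ and $S\ge1.88$ on $\mathsf B$. Put $S_*=7$ in the first case and $S_*=1.8$ in the second. Then $|S-S_*|\ge0.08$, and we can choose the sign of $S-S_*$ by choosing the block.

Take a good curve at the last site of a block, with $\frac12\le|\zeta|\le1$ on it, and fix a reference point on the curve. Under the limiting rotation, its values of $\mathrm{Im}\,\zeta$ at the starts of the next $M$ blocks are $|\zeta|\sin\phi_\nu$, with $1\le\nu\le M$. The $\phi_\nu$ form an arithmetic progression whose step equals $5\theta$ modulo $\pi$, and $0<5\theta<\pi$. So, as $M\to\infty$,
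\[
\sum_\nu\sin\phi_\nu=O(1),\qquad\sum_\nu|\sin\phi_\nu|\ge\sum_\nu\sin^2\phi_\nu=\frac M2+O(1).
\]
Choose the first block freely. Choose each later block so that $(S-S_*)\sin\phi_\nu\ge0$. The value of $\zeta$ varies by at most $\varepsilon$ along the curve. Hence every point of the curve that follows this word satisfies
\[
d\sum_l f_l\ge(0.02-Cc_0-C\varepsilon)M-O(1)-o(1).
\]
Here the $O(1)$ term is bounded independently of $M$ and $B$, and the last term vanishes as $B\to\infty$ at fixed $M$.

We fix $c_0$ and $\varepsilon$ small, then $M$ large, and finally take $B$ large. By (\ref{dz}), $|\zeta|$ then decreases over the word at every such point.

Now take any good curve at the end of a block with $\max|\zeta|\le1$. If $\max|\zeta|>3/4$, the construction above applies. Otherwise any word of $M$ blocks keeps $|\zeta|\le1$, since $B$ is large. In both cases at least two different words of $M$ blocks lead to a good curve with $\max|\zeta|\le1$.

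Starting from a good curve with $\zeta=0$, we obtain at least $2^N$ itineraries made of $N$ such words. The sets of points that follow different words are compact and disjoint, because the four intervals are disjoint. Lemma~\ref{ent} now gives positive entropy.

It remains to examine condition (\ref{dio}), which is clearly open in $\omega$. Let $E_\pm$ be the set of irrational $x$ with $\liminf_{n\to\infty}\{\pm nx\}\,n\ln n=0$, where braces denote the fractional part. By Khinchin's theorem \cite{khinchin}, almost every $x$ satisfies $\|nx\|<1/(n\ln n\ln\ln n)$ for infinitely many $n$. So $E_+\cup E_-$ has full measure. Since $E_-=-E_+$, both sets have positive measure.

Both are invariant under rational translations, as one sees by multiplying $n$ by the denominator. By the Lebesgue density theorem, both have full measure. Finally, $1/\omega\in E_-$ implies (\ref{dio}) for every $a\ne0$.
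\end{proof}

\subsection{Discussion}

In the quasi-1D case, chaos comes from the alternation of attraction and repulsion that the dipole oscillation imposes on the width. No transverse motion is involved. At fixed $\gamma$, the bound (\ref{thr}) scales as $P_x^{-2}$ for a weak field. For a strong field it scales as $|P_x|$, and for $k>1$ it is then a bounded multiple of the minimum energy. In the quasi-2D case Theorem~\ref{t2} includes $G=0$, where the equations without the gauge field separate. In both cases, therefore, the gauge field alone can create chaos.

The results have the following limits. We have not evaluated $C_*$ or $c_0$, and positive entropy does not imply that chaotic orbits fill a positive volume. The theorems are thus compatible with the regular sections computed in Ref.~\cite{chen} at energies up to $1.3$ times the minimum, but they show that this regularity does not extend to all energies. Condition (\ref{dio}) holds on an interval immediately above every positive rational $\omega$, but it fails at the value $\omega=1/2$ used in those computations.

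Finally, like the results of Ref.~\cite{chen}, ours concern the variational equations. The Gaussian ansatz is known to fail at strong currents \cite{edmonds15}, and we make no claim about the full Gross-Pitaevskii equation.

\section{Conclusion}\label{concl}

We have proved that an arbitrarily weak density-dependent gauge field makes the variational dynamics of a trapped BEC chaotic at high energy. For a quasi-1D BEC this holds for all parameters, above the threshold (\ref{thr}), so the Hall effect is not required. For a quasi-2D BEC it holds for every interaction strength and for an open set of trap anisotropies of full measure. Chaos at the remaining anisotropies, and the lowest energy at which it appears, are left open.

\end{document}
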